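# Number of temporal modes in quantum light scattered by a two-level system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level system in a waveguide turns simple pulses into non-Gaussian light, but it also spreads that light over new temporal modes. So far this spreading has been studied mainly by numerical diagonalization. Here we derive its exact asymptotic law for any photon number and any photon statistics, for one emitter or a chain. The $j$-th mode occupation of the output is asymptotic to $(A/j)^4$, where $A$ is an explicit integral of a single-time expectation value. The smallest number of modes that describes the output with infidelity $\epsilon$ is asymptotic to $(A^4/6\epsilon)^{1/3}$. It follows that a single emitter either leaves all occupations unchanged or populates infinitely many modes. We then turn to two photons in one mode. We solve one pulse shape in closed form, and we prove that no choice of input mode brings the fidelity with a NOON state arbitrarily close to one.

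## I. Introduction

Optical quantum computing needs non-Gaussian states, and heralded sources deliver them only with small probability. Scattering on a two-level system (TLS) is a deterministic alternative. Its usefulness depends on the output staying within a few temporal modes that later components can address.

Several works have examined this requirement. Virtual-cavity simulations [1] showed that a two-photon pulse can be split almost perfectly into two orthogonal modes [2], and that one photon can be subtracted from a larger Fock state [3]. Related numerical studies treat photon sorting with two emitters [4], Schmidt decompositions of photon pairs [5], and coherent or squeezed inputs [6,7]. Bouchereau *et al.* [8] obtained a compact $n$-photon output wavefunction and diagonalized it numerically for $n=2$. They asked for the minimal number of modes needed to describe the output, and proposed higher photon numbers and squeezed inputs as next steps. They also suggested optimizing the input mode to improve the two-photon NOON state.

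In this work we address these questions analytically. For inputs that include Fock, coherent and squeezed pulses, we find the asymptotic mode occupations (Theorem 1) and the asymptotically minimal number of modes (Theorem 2), both with exact constants. We also show that mode optimization faces a ceiling strictly below unit fidelity (Theorem 3). To our knowledge, none of these results was known for scattered light.

The underlying idea, that a cusp in a wavefunction controls the tail of its occupation numbers, comes from electronic structure theory [9]. Sobolev proved the corresponding $j^{-8/3}$ law for Coulomb bound states [10]. A $k^{-4}$ momentum tail governed by a "contact" is known for one-dimensional Bose gases [11]. Our piecewise approximation of kernels follows the approach of Birman and Solomyak [12]. These results do not cover a scattered field with rough input modes and an indefinite photon number, so we prove the estimates we need.

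Section II fixes the model. Section III gives the results for general inputs, Sec. IV treats two photons, and Sec. V concludes. The longer proofs are in the appendices.

## II. Theoretical background

### A. Setup

#### 1. Emitters and field operators

We consider $N_e$ lossless TLSs in a chiral waveguide, with lowering operators $\sigma_l$, a common decay rate $\Gamma$ and arbitrary detunings $\Delta_l$. The setting of Ref. [8] is $N_e=1$, $\Delta_1=0$, which we call "a single TLS". The cascaded system [13] is specified by

$$
L=\sqrt\Gamma\sum_l\sigma_l,\qquad H=\sum_l\Delta_l\sigma_l^\dagger\sigma_l+\frac{\Gamma}{2i}\sum_{l'<l}\big(\sigma_l^\dagger\sigma_{l'}-\text{h.c.}\big).
$$

We use standard input–output theory [14]. The input field obeys $[a(t),a^\dagger(s)]=\delta(t-s)$, and the output field is $b(t)=a(t)+L(t)$. Every emitter operator $Y$ evolves as

$$
\dot Y=i[H,Y]+L^\dagger YL-\tfrac12\{L^\dagger L,Y\}+[L^\dagger,Y]\,a+a^\dagger[Y,L].
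$$

Substituting $a^\dagger=b^\dagger-L^\dagger$ and setting $\Lambda=iH+\frac12L^\dagger L$ gives

$$
\dot Y=[\Lambda,Y]+[L^\dagger,Y]\,a+b^\dagger[Y,L]. \tag{1}
$$

In particular, with $\sigma^z_l=[\sigma_l^\dagger,\sigma_l]$,

$$
\dot\sigma_l=-\Big(i\Delta_l+\frac\Gamma2\Big)\sigma_l+\sqrt\Gamma\,\sigma_l^z\Big(a+\sqrt\Gamma\sum_{l'<l}\sigma_{l'}\Big). \tag{2}
$$

The emitters start in their ground state at $t=-\infty$, so all operators act on the Fock space $\mathcal F$ of the input. The output $b=\mathcal S^\dagger a\mathcal S$, with $\mathcal S$ the scattering matrix, is again a free field with the same number operator $N$. Each $\sigma_l(t)$ lowers $N$ by one. For a mode $\varphi$ we write $b(\varphi)=\int\varphi^*(t)b(t)\,dt$.

#### 2. Input states

We call a pure input state $\psi$ *admissible* if it satisfies three conditions:

- It occupies finitely many orthonormal modes $f_1,\dots,f_D$.
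- These modes obey $\int t^4|f_\mu(t)|^2dt<\infty$.
- All moments of $N$ are finite.

The modes may be complex and discontinuous. Fock, coherent, squeezed and cat states in such modes are admissible, and so are the multimode products of Ref. [8]. If $a_\mu$ annihilates a photon in $f_\mu$, then $a(t)\psi=\sum_\mu f_\mu(t)\,a_\mu\psi$.

### B. Measures of modal content

The occupation numbers $\nu_1\ge\nu_2\ge\dots$ are the eigenvalues of the kernel $\langle b^\dagger(t)b(t')\rangle$. For two photons, $\nu_j=2\lambda_j^2$, where the $\lambda_j\geq0$ are the Takagi coefficients of the output wavefunction.

For a space $V$ of modes, let $\epsilon(V)$ be the probability that at least one output photon lies outside $V$. This equals the smallest infidelity between the output and any state built from modes in $V$. The best error attainable with $M$ modes is

$$
\epsilon_M=\inf_{\dim V\le M}\epsilon(V).
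$$

Unlike a decomposition into product terms, this quantity is unambiguous for every photon number.

## III. Modal content of the multiphoton output state

### A. Occupation numbers

Define

$$
\xi(t)=\Gamma\big[L(t)^2+2L(t)a(t)\big]\psi,\qquad A=\frac1\pi\int_{\mathbb R}\|\xi(t)\|^{1/2}\,dt. \tag{3}
$$

The bracket equals $b(t)^2-a(t)^2$. Thus $\xi$ measures how much the scattering changes the amplitude for finding two photons at the same instant, and $\|\xi\|^2$ plays the role of a local contact.

**Theorem 1.** *For every admissible input and every chain, $A$ is finite and*

$$
\lim_{j\to\infty}j^4\nu_j=A^4 .
$$

Physically, saturation gives the output wavefunction a kink whenever two photons leave together. On a time window of length $\ell$, such a kink acts like the Green function of $-\partial_t^2$, whose eigenvalues are $(\ell/\pi m)^2$. Counting these eigenvalues over all windows produces $A$. Appendices A and B turn this picture into a proof.

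### B. Minimal number of modes

**Theorem 2.** *Under the same assumptions,*

$$
\lim_{M\to\infty}M^3\epsilon_M=\frac{A^4}{6}.
$$

*If $A>0$, the smallest number of modes giving infidelity at most $\epsilon$ is therefore asymptotic to $(A^4/6\epsilon)^{1/3}$ as $\epsilon\to0$.*

By Theorem 1, the mean number of photons outside the $M$ leading modes is asymptotic to $A^4/3M^3$. The optimal infidelity is half of this, whatever the input photon number. The reason is that photons enter the weakly occupied modes in pairs. The proof is in Appendix B.

### C. A single two-level system

For a single TLS, $\xi(t)=2\Gamma^{3/2}\sigma(t)a(t)\psi$. If the input occupies one mode $f$ with mean photon number $\bar n$, then

$$
A=\frac{(4\Gamma^3\bar n)^{1/4}}{\pi}\int_{\mathbb R}|f(t)|^{1/2}\,P(t)^{1/4}\,dt. \tag{4}
$$

Here $P(t)$ is the excitation probability of the TLS when it is driven by the photon-subtracted state $a_f\psi/\sqrt{\bar n}$.

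For a coherent pulse, $P$ solves the optical Bloch equations. For the Fock state $|n_f\rangle$, $P=P_{n-1}$ follows from the known hierarchy [15]

$$
\dot P_k=-\Gamma P_k-2\sqrt{\Gamma k}\,\mathrm{Re}(f^*s_k),\qquad \dot s_k=-\tfrac\Gamma2s_k+\sqrt{\Gamma k}\,f\,(2P_{k-1}-1),
$$

with $P_0=0$ and vanishing initial values. Thus $O(n)$ scalar equations determine the tail of the $n$-photon mode spectrum. Since $P\le1$, the prefactor of the mode number in Theorem 2 grows at most as $\bar n^{1/3}$ for a fixed pulse shape.

**Corollary.** *Let a single TLS scatter an admissible input.*

*(a) Either $A>0$, or the output has exactly the same occupation numbers as the input.*

*(b) $A>0$ for every single-mode input that has a component with two or more photons.*

*Proof.* (a) Equation (2) reads $\dot\sigma=-\frac\Gamma2\sigma-\sqrt\Gamma a+2\sqrt\Gamma\sigma^\dagger\sigma a$. If $A=0$, the last term annihilates $\psi$ for almost every $t$. Then $b(t)\psi=\sum_\mu g_\mu(t)a_\mu\psi$, where $g_\mu$ is the single-photon output for the mode $f_\mu$. The $g_\mu$ are orthonormal, so the occupations are unchanged.

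(b) The function $y(t)=\sigma(t)a_f\psi$ is absolutely continuous and obeys $\dot y=-\frac\Gamma2y+\sqrt\Gamma f\sigma^za_f^2\psi$. If $A=0$, then $y$ vanishes almost everywhere on $\{f\ne0\}$, and hence so does $\dot y$. Because $\sigma^z$ is unitary, this forces $a_f^2\psi=0$. ∎

Consequently, for $n\geq2$, the splitting $|n\rangle\to|n-1,1\rangle$ of Refs. [2,3,8] and its reverse are never exact for admissible inputs. For single-mode inputs with $n\ge2$, the product decomposition in Eq. (25) of Ref. [8] needs infinitely many terms.

Theorems 1 and 2 are asymptotic. The next bound, also proved in Appendix B, holds at finite mode number.

**Proposition.** *If $|n_f\rangle$ scatters on a single TLS and $f$ is supported in $[0,T]$, then for every integer $R\ge1$*

$$
\epsilon_{4R}\le\sum_{j>4R}\nu_j\le16\,n(n-1)\,(\Gamma T/R)^3 .
$$

## IV. Case study: two-photon input state

We now take two photons in one mode $f$ and a single TLS, with $\Gamma=1$. Let

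$$
h(t)=-\int_{-\infty}^te^{-(t-s)/2}f(s)\,ds,\qquad g=f+h .
$$

Equation (29) of Ref. [8] rearranges into the familiar sum of a linear and a correlated term [16]:

$$
\Psi=g\otimes g-\mathcal K,\qquad \mathcal K(t,t')=e^{-|t-t'|/2}\,h\big(\min(t,t')\big)^2 .
$$

Put $k_s(t)=e^{-(t-s)/2}\Theta(t-s)$ and $w=(h^2)'+h^2=-2fh$. Direct integration gives

$$
\mathcal K=\int w(s)\,k_s\otimes k_s\,ds. \tag{5}
$$

Every square-integrable function can be written as $\varphi=\chi/2-\chi'$ with $\chi\in H^1(\mathbb R)$. One then has

$$
\int k_s\varphi=\chi(s),\qquad \|\varphi\|^2=\|\chi'\|^2+\tfrac14\|\chi\|^2,\qquad \iint\varphi_1\mathcal K\varphi_2=\int w\chi_1\chi_2 . \tag{6}
$$

### A. Rising exponential mode

For $f(t)=e^{t/2}\Theta(-t)$ we find $h=-e^{-|t|/2}$, $g=-k_0$ and $w=2e^t\Theta(-t)$. The kernel $\Psi$ is real. Applying $\partial_t+\frac12$ to its eigenvalue equation $\Psi\varphi=\lambda\varphi$ gives

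$$
\lambda\big(\tfrac14\chi-\chi''\big)=\big[\delta(t)-2e^t\Theta(-t)\big]\chi .
$$

Write $\lambda=-8/z^2$. The decaying solution is $J_1(ze^{t/2})$ for $t<0$ and $J_1(z)e^{-t/2}$ for $t>0$. The jump condition at $t=0$ then yields the entire nonzero spectrum:

$$
\lambda=-8/z^2,\qquad zJ_1(z)+4J_0(z)=0. \tag{7}
$$

Up to sign, there is one imaginary root, which gives the only positive eigenvalue. The positive real roots are $z_j=\pi j+O(1)$. Hence $\nu_j\sim128/(\pi j)^4$.

Equation (4), with $\bar n=2$ and $P=e^t$ for $t<0$, gives $A^4=128/\pi^4$. This is an independent check of the constant in Theorem 1.

### B. Limit on mode optimization

The Corollary excludes an exact NOON output, but it does not exclude a sequence of pulses that approaches one. The next theorem does. It makes no assumption on the decay or smoothness of $f$.

**Theorem 3.** *For every normalized $f\in L^2(\mathbb R)$, the Takagi coefficients of $\Psi$ satisfy*

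$$
\lambda_j\ge\frac{(1-\lambda_1)^3}{75\,(j+1)^2}\qquad(j\ge1). \tag{8}
$$

*Moreover, the fidelity $F$ of the output with any two-photon NOON state, equivalently with any state $|1_u,1_v\rangle$ with $u\perp v$, obeys $F<1-10^{-6}$.*

The proof is in Appendix C. By Eq. (8), any departure from a single mode forces a power-law tail. We do not claim that $10^{-6}$ is sharp. The Gaussian pulse of Ref. [2] numerically reaches an infidelity of about $1.7\times10^{-3}$, so the optimum lies between these two values.

## V. Summary and outlook

We have determined, for any photon number, how fast the mode occupations of scattered light decay and how many modes a high accuracy requires. Both answers depend on the single number $A$. For two photons we obtained an exact spectrum and a ceiling on the NOON fidelity that holds for all pulses.

Our limits come without convergence rates, and they do not describe the few leading modes. Loss and dephasing are not included. The exact value of the best two-photon fidelity remains open, as does a pulse-independent ceiling for $n>2$.

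## Appendix A: Low-rank approximation of the output field

### 1. Notation and a basic estimate

We regard $x(t)=b(t)\psi$ as an element of $L^2(\mathbb R)\otimes\mathcal F$. Its squared Schmidt coefficients are the $\nu_j$.

A function has *rank* at most $r$ if it has the form $\sum_{i\le r}\varphi_i(t)\eta_i$. Let $E_r(z)$ be the squared distance from $z$ to such functions, so that $E_r(x)=\sum_{j>r}\nu_j$. Adding approximants gives

$$
E_{r+r'}(z+z')^{1/2}\le E_r(z)^{1/2}+E_{r'}(z')^{1/2}. \tag{A1}
$$

For functions with disjoint supports, the squared errors add instead.

Set $\beta(z)=\limsup_r r^3E_r(z)$. By (A1), $\beta(z+z')\le16[\beta(z)+\beta(z')]$. Terms of finite rank do not change $\beta$.

Let $\|\eta\|_+=\|(N+1)^{1/2}\eta\|$. The map $\zeta\mapsto\int b^\dagger(s)\zeta(s)\,ds$ is the adjoint of $\eta\mapsto b(\cdot)\eta$, which has norm $\sqrt n$ on $n$-photon states. Therefore

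$$
\Big\|\int b^\dagger(s)\zeta(s)\,ds\Big\|^2\le\int\|\zeta(s)\|_+^2\,ds. \tag{A2}
$$

Equation (1) is always used in integrated form, with its last term understood in this way.

**Lemma 1.** *On an interval $[t_0,t_0+\ell]$, let*

$$
z(t)=z(t_0)+\int_{t_0}^tu(s)y(s)\,ds,\qquad y(t)=y(t_0)+\int_{t_0}^t\big[v(s)+b^\dagger(s)\zeta(s)\big]ds,
$$

*where $u$ is scalar. Then for every integer $R\ge1$*

$$
E_{8R}(z)\le\frac{2\ell^2\|u\|^2}{R^3}\Big(\int\|\zeta\|_+^2+\frac\ell R\int\|v\|^2\Big).
$$

*Proof.* Cut the interval at the $R$-quantiles of the four measures $dt$, $|u|^2dt$, $\|v\|^2dt$ and $\|\zeta\|_+^2dt$. This gives at most $4R$ pieces, each carrying at most $1/R$ of every measure.

On a piece starting at $s$, approximate $z(t)$ by the rank-two function $z(s)+y(s)\int_s^tu$. By Cauchy–Schwarz and (A2), on this piece

$$
\Big(\int|u|\Big)^2\le\frac{\ell\|u\|^2}{R^2},\qquad \|y(t)-y(s)\|^2\le\frac2R\Big(\int\|\zeta\|_+^2+\frac\ell R\int\|v\|^2\Big),
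$$

where the integrals in the last bracket run over the whole interval. The product of these two bounds controls the squared pointwise error. Integrating over $t$ proves the claim. ∎

### 2. Equations of motion

Let $Y_0=[\Lambda,L]$ and $Y_1=[L^\dagger,L]=\Gamma\sum_l\sigma_l^z$. Equation (1) gives $\dot L=Y_0+Y_1a$, that is,

$$
\frac{d}{dt}L(t)\psi=\sum_{\alpha=0}^Du_\alpha(t)\,y_\alpha(t).
$$

Here $u_0=1$ and $y_0=Y_0(t)\psi$, while $u_\mu=f_\mu$ and $y_\mu=Y_1(t)a_\mu\psi$ for $\mu\ge1$.

Each $y_\alpha$ has the form $Y(t)\eta$. By Eq. (1) it therefore has the form required in Lemma 1, with

$$
v_\alpha=[\Lambda,Y]\eta+[L^\dagger,Y]a(t)\eta,\qquad \zeta_\alpha=[Y,L]\eta .
$$

From Eq. (2) and $[\sigma^z,\sigma]=-2\sigma$ we get

$$
[Y_1,L]=-2\Gamma L,\qquad [Y_0,L]=-2\Gamma^2\sum_{l'<l}\sigma_l\sigma_{l'}=-\Gamma L^2 .
$$

Thus

$$
\sum_\alpha u_\alpha\zeta_\alpha=-\xi. \tag{A3}
$$

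We also need decay at large times. Integrating Eq. (2) gives

$$
\|\sigma_l(t)\eta\|\le\sqrt\Gamma\int_{-\infty}^te^{-\Gamma(t-s)/2}\Big(\|a(s)\eta\|+\sqrt\Gamma\sum_{l'<l}\|\sigma_{l'}(s)\eta\|\Big)ds .
$$

Convolution with a decaying exponential preserves $L^2((1+t^4)dt)$. Take $\eta=(N+1)^{1/2}\psi$ and use induction on $l$. This shows that

$$
\omega(t)=\sum_l\|\sigma_l(t)\psi\|_+^2+\sum_\mu|f_\mu(t)|^2
$$

satisfies $\int(1+t^4)\,\omega\,dt<\infty$. For $q\in\mathbb Z$ put $\kappa_q=\big(\int_q^{q+1}\omega\big)^{1/4}$. Hölder's inequality gives

$$
\sum_q\kappa_q\le\Big(\sum_q(1+q^4)\kappa_q^4\Big)^{1/4}\Big(\sum_q(1+q^4)^{-1/3}\Big)^{3/4}<\infty. \tag{A4}
$$

Below, $C$ denotes constants that depend only on the chain and on $\psi$.

Emitter operators change $N$ by at most $N_e$, so they are bounded in the norm $\|\cdot\|_+$, uniformly in time. An emitter operator that annihilates the joint ground state can be written as $\sum_lX_l\sigma_l$. This applies to $L$, $[\Lambda,Y_0]$ and $[Y_0,L]$. Hence

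$$
\|L\psi\|^2+\|v_0\|^2+\|\zeta_0\|_+^2+\|\xi\|^2\le C\omega,\qquad \|v_\mu\|^2+\|\zeta_\mu\|_+^2\le C(1+\omega). \tag{A5}
$$

In particular $\int_q^{q+1}\|\xi\|^{1/2}\le C\kappa_q$, so $A$ is finite.

### 3. Normal form

For an interval $I_k=[t_k,t_k+\ell_k]$, define $d_{km}=(\ell_k/\pi m)^2$ and the modes

$$
e_{km}(t)=\sqrt{2/\ell_k}\,\sin\big[\pi m(t-t_k)/\ell_k\big]\ \text{ on }I_k,\qquad e_{km}=0\ \text{ elsewhere}.
$$

**Lemma 2.** *For every $\delta\in(0,1)$ there are finitely many non-overlapping intervals $I_k$, an integer $m_0$ and nonzero vectors $\xi_k$ with $\|\xi_k\|_+<\infty$ such that:*

*(i) $b(e_{k'm})\xi_k=0$ for all $k,k'$ and all $m>m_0$;*

*(ii) $x=x_0+x_1$ with $\beta(x_1)\le\delta^4$, where*

$$
x_0(t)=\sum_k\sum_{m>m_0}d_{km}\,e_{km}(t)\,b^\dagger(e_{km})\xi_k\,;
$$

*(iii) $A_0=\pi^{-1}\sum_k\ell_k\|\xi_k\|^{1/2}$ satisfies $|A_0-A|\le\delta$.*

*Proof.* The term $a(t)\psi$ has finite rank, so we only need to treat $L(t)\psi$. We discard a fixed number of terms, each with arbitrarily small $\beta$.

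*Step 1: large times.* Apply Lemma 1 on $[q,q+1]$ to each $\alpha$, and use (A1) and (A5). This gives

$$
E_r\big(L\psi|_{[q,q+1]}\big)\le\frac{C\kappa_q^4}{(r+1)^3}\qquad\text{for all }r\ge0 .
$$

Small values of $r$ are covered by $E_r\le E_0\le C\kappa_q^4$.

Let $T$ be an integer, and let $\kappa$ be the sum of the $\kappa_q$ over the unit intervals outside $[-T,T]$. Assign rank $\lfloor r\kappa_q/\kappa\rfloor$ to interval $q$. The total rank is at most $r$ and the total error is at most $C\kappa^4/r^3$.

By (A4), a large $T$ makes $\beta$ of the exterior part arbitrarily small. It also makes the exterior contribution to $A$ arbitrarily small. Fix such a $T$.

*Step 2: step functions.* On $[-T,T]$ define the bilinear expression

$$
X[u,\zeta](t)=\int_{-T}^tds\,u(s)\int_{-T}^sds'\,b^\dagger(s')\zeta(s').
$$

The difference $L\psi-\sum_\alpha X[u_\alpha,\zeta_\alpha]$ has $\beta=0$, by Lemma 1 with $\zeta=0$. Lemma 1 also gives

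$$
\beta(X[u,\zeta])\le CT^2\|u\|^2\int\|\zeta\|_+^2 .
$$

We may therefore replace $u_\alpha$ and $\zeta_\alpha$ by step functions $\bar u_\alpha$ and $\bar\zeta_\alpha$ on a common partition $\{I_k\}$. They are chosen close in $L^2$, with the norm $\|\cdot\|_+$ for $\zeta_\alpha$. The cost in $\beta$ is arbitrarily small.

Next, project the finitely many values of $\bar\zeta_\alpha$ onto the states with no photon in any mode $e_{km}$ with $m>m_0$. These projectors commute with $N$ and tend strongly to the identity as $m_0\to\infty$. For large $m_0$ this change is also arbitrarily small.

Let $\xi_k$ be the value of $-\sum_\alpha\bar u_\alpha\bar\zeta_\alpha$ on $I_k$. Then (i) holds. By (A3) and Cauchy–Schwarz, this step function is arbitrarily close to $\xi$ in $L^1([-T,T])$. Since $\big|\|\eta\|^{1/2}-\|\eta'\|^{1/2}\big|\le\|\eta-\eta'\|^{1/2}$, (iii) follows.

*Step 3: diagonalization.* On $I_k$, the sum $\sum_\alpha X[\bar u_\alpha,\bar\zeta_\alpha]$ equals an affine function of $t$ minus

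$$
\int_{t_k}^t(t-s)\,b^\dagger(s)\xi_k\,ds .
$$

The Dirichlet Green function of $-\partial_t^2$ on $I_k$ satisfies

$$
\sum_md_{km}e_{km}(t)e_{km}(s)=\frac{(t-t_k)(t_k+\ell_k-s)}{\ell_k}-(t-s)\Theta(t-s).
$$

The first term on the right and the terms with $m\le m_0$ contribute only finite rank. Dropping the intervals with $\xi_k=0$, we obtain (ii). ∎

## Appendix B: Occupations and truncation error

Fix $\delta$ and apply Lemma 2. Write $i=(k,m)$ with $m>m_0$, and $\xi_i=\xi_k$.

By (i), the vectors $b^\dagger(e_i)\xi_i$ are mutually orthogonal and have norms $\|\xi_i\|$. The Schmidt coefficients of $x_0$ are therefore $\tau_i=d_i\|\xi_i\|$. The number of them exceeding $\tau$ is $A_0\tau^{-1/2}+O(1)$, so the $j$-th largest is $(A_0^2+o(1))/j^2$. Consequently

$$
r^3E_r(x_0)\to\frac{A_0^4}3,\qquad \limsup_r r^3E_{\lceil\delta r\rceil}(x_1)\le\delta. \tag{B1}
$$

### 1. Proof of Theorem 1

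Apply (A1), with ranks $r$ and $\lceil\delta r\rceil$, to both $x=x_0+x_1$ and $x_0=x-x_1$. Let $r\to\infty$ and then $\delta\to0$. This gives $r^3E_r(x)\to A^4/3$.

Because $\nu_j$ is nonincreasing, for $s=\lceil\theta r\rceil$ with $0<\theta<1$ we have

$$
\frac{E_r(x)-E_{r+s}(x)}{s}\le\nu_r\le\frac{E_{r-s}(x)-E_r(x)}{s}.
$$

Multiply by $r^4$, let $r\to\infty$ and then $\theta\to0$. Both sides tend to $A^4$. ∎

### 2. Proof of Theorem 2

Let $Q$ project onto $V^\perp$, let $N_Q$ count output photons in $V^\perp$, and set $Z=(N_Q+1)^{-1/2}$. For an orthonormal basis $\{\varphi_j\}$ of $V^\perp$,

$$
\sum_jb^\dagger(\varphi_j)Z^2b(\varphi_j)=\mathbb 1_{N_Q\ge1}.
$$

Hence

$$
\epsilon(V)=\|(Q\otimes Z)x\|^2. \tag{B2}
$$

Let $V_r$ be the span of the $r$ modes $e_i$ with the largest $\tau_i$. Let $W_r$ be a mode space of dimension at most $\lceil\delta r\rceil$ that attains $E_{\lceil\delta r\rceil}(x_1)$. Whenever $V\supset W_r$, Eq. (B1) gives

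$$
\|(Q\otimes Z)x_1\|^2\le(\delta+o(1))\,r^{-3}. \tag{B3}
$$

*Upper bound.* Take $V=V_r+W_r$, and let $\Pi$ project onto $N_Q=0$. Since $V\supset V_r$ and $Z^2\le\frac12+\frac12\Pi$,

$$
\|(Q\otimes Z)x_0\|^2\le\frac12E_r(x_0)+\frac12\sum_{e_i\notin V_r}d_i^2\,\|\Pi\,b^\dagger(e_i)\xi_i\|^2 .
$$

With $e_i'=(1-Q)e_i$ we have $\Pi b^\dagger(e_i)=b^\dagger(e_i')\Pi$. Therefore

$$
\|\Pi\,b^\dagger(e_i)\xi_i\|^2\le\|e_i'\|^2\|\xi_i\|^2+\|b(e_i')\Pi\xi_i\|^2 .
$$

Bessel's inequality gives

$$
\sum_{e_i\notin V_r}\|e_i'\|^2\le\dim V-r\le\lceil\delta r\rceil,\qquad \sum_i\|b(e_i')\Pi\xi_i\|^2\le\sum_k\|\xi_k\|_+^2 .
$$

For $e_i\notin V_r$ we have $\tau_i^2\le(A_0^4+o(1))r^{-4}$ and $d_i^2=O(r^{-4})$. Thus

$$
\|(Q\otimes Z)x_0\|^2\le\Big(\frac{A_0^4}6+\frac{\delta A_0^4}2+o(1)\Big)r^{-3}.
$$

Combine this with (B2), (B3) and $\dim V\le r+\lceil\delta r\rceil$. Letting $r\to\infty$ and then $\delta\to0$ gives $\limsup M^3\epsilon_M\le A^4/6$.

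*Lower bound.* Start from any space of dimension at most $M$. Enlarge it by $W_M$, by $V_{\lceil\delta M\rceil}$, and by the span $B_M$ of the first $\lceil\delta M\rceil$ elements of a fixed orthonormal basis of $L^2(\mathbb R)$. This can only decrease $\epsilon$. The resulting space $V$ has dimension at most $M'=M+3\lceil\delta M\rceil$.

Since $Z^2\ge\frac12-\frac12\mathbb 1_{N_Q\ge2}$,

$$
\|(Q\otimes Z)x_0\|^2\ge\frac12E_{M'}(x_0)-\frac12\sum_{e_i\notin V_{\lceil\delta M\rceil}}d_i^2\,\|\mathbb 1_{N_Q\ge2}\,b^\dagger(e_i)\xi_i\|^2 .
$$

A creation operator adds at most one photon to $V^\perp$, so the last norm is at most $\|\mathbb 1_{N_Q\ge1}\xi_i\|_+$. This is in turn at most the $\|\cdot\|_+$ norm of the component of $\xi_i$ with a photon outside $B_M$. That norm tends to zero as $M\to\infty$, independently of the starting space.

There are finitely many $\xi_k$, and the $d_i^2$ in the sum add up to $O(M^{-3})$. The sum is therefore $o(M^{-3})$. With (B1)–(B3) we obtain

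$$
\liminf_M\,(M^3\epsilon_M)^{1/2}\ge\Big[\frac{A_0^4}{6(1+3\delta)^3}\Big]^{1/2}-\delta^{1/2}.
$$

Letting $\delta\to0$ completes the proof. ∎

### 3. Proof of the Proposition

The first inequality follows from (B2) and $Z\le1$.

For the second, set $y(t)=\sigma^z(t)|(n-1)_f\rangle$. Equation (1) gives $\dot\sigma^z=-2\sqrt\Gamma(\sigma^\dagger a+b^\dagger\sigma)$. By Cauchy–Schwarz and (A2),

$$
\|y(t)-y(s)\|^2\le16\Gamma(n-1)|t-s| .
$$

Cut $[0,T]$ at the $R$-quantiles of $dt$ and $|f|^2dt$, giving at most $2R-1$ pieces. On a piece starting at $s$,

$$
L(t)\psi=e^{-\Gamma(t-s)/2}L(s)\psi+\Gamma\sqrt n\int_s^te^{-\Gamma(t-s')/2}f(s')\,y(s')\,ds' .
$$

Replacing $y(s')$ by $y(s)$ leaves a function of rank two on this piece. The squared pointwise error is at most $16n(n-1)\Gamma^3T^2/R^3$.

The term $a(t)\psi$ and the free decay after $T$ each add rank one, so the total rank is at most $4R$. Integrating the error over $[0,T]$ gives the result. ∎

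## Appendix C: Bounds for an arbitrary two-photon input mode

Let $\rho=|h|$ and $p=\rho^2$. The function $p$ is the single-photon excitation probability, and it attains its maximum $p_*=\rho_*^2\le1$ at some time $t_*$. From $h'+h/2=-f$,

$$
|f|^2=|h'|^2+\tfrac14p+\tfrac12p',\qquad p'+p=-2\,\mathrm{Re}(h^*f). \tag{C1}
$$

Put $I=\int p^2dt$, so that the squared $L^2$ norm of $\mathcal K$ is $2I$. Both $\Psi$ and $g\otimes g$ are normalized, which gives $\mathrm{Re}\langle g\otimes g,\mathcal K\rangle=I$. Hence

$$
\lambda_1\ge\mathrm{Re}\langle g\otimes g,\Psi\rangle=1-I. \tag{C2}
$$

Let $s_1\ge s_2\geq\dots$ be the singular values of $\mathcal K$. Since $\Psi+\mathcal K$ has rank one, $\lambda_j\ge s_{j+1}$.

Suppose that $\chi_1,\dots,\chi_r\in H^1$ are nonzero on mutually disjoint sets. By Eq. (6), the functions $\varphi_i=\chi_i/2-\chi_i'$ are orthogonal, and the bilinear form of $\mathcal K$ is diagonal on them. The min–max principle then gives

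$$
s_r\ge\min_i\frac{\big|\int w\chi_i^2\big|}{\|\varphi_i\|^2}. \tag{C3}
$$

We construct two such families using the following lemma.

**Lemma 3.** *For every measure $\mu$ on $[0,1]$ of mass at most one and every integer $r\ge1$, there are $r$ disjoint nonempty open intervals $J\subset(0,1)$ with $\mu(J)\le r^2|J|^3$.*

*Proof.* The function $W(y)=3y-\mu([0,y))$ is left-continuous and has only downward jumps. It satisfies $W(0)=0$ and $W(1)\ge2$. So at the first point $y_i$ where $W\geq 2i/r$, it equals $2i/r$.

For $J=(y_{i-1},y_i)$ this gives $\mu(J)\le3|J|-2/r\le r^2|J|^3$. The last step is the inequality $(r|J|-1)^2(r|J|+2)\ge0$. ∎

In both families, $\zeta$ denotes a tent function of slope $\pm1$ supported on a band of width $d$. Thus $\int\zeta^2=d^3/12$.

**First family.** By (C1), the measure $(|h'|^2+p/4)\,dt$ on $(-\infty,t_*]$ has mass at most $1-p_*/2$. Divide it by $1-p_*/2$, and let $\mu$ be its image under $t\mapsto(\rho(t)/\rho_*)^{4/3}$.

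Each interval $J$ of Lemma 3 corresponds to a band of values of $\rho$, with width $d$ and midpoint $\rho_c$. Set $\chi=h^*\zeta(\rho)/\rho$ for $t\le t_*$, and $\chi=0$ afterwards. Because $|\zeta'|\le1$ and $\zeta(\rho)\le\rho$, we have $|\chi'|\le|h'|$ and $|\chi|\le|h|$. Both $\chi$ and $\chi'$ vanish almost everywhere outside the band. Therefore

$$
\|\varphi\|^2\le(1-p_*/2)\,\mu(J).
$$

On the other hand,

$$
\mathrm{Re}\int w\chi^2=\int_{-\infty}^{t_*}(p'+p)\,\zeta(\rho)^2dt\ge\int_0^{\rho_*}2\rho\,\zeta(\rho)^2d\rho=\frac{\rho_cd^3}6 .
$$

This step does not require $\rho(t)$ to be monotone. Concavity of $\rho^{1/3}$ gives $d\,\rho_c^{1/3}\ge\frac34\rho_*^{4/3}|J|$. With (C3),

$$
s_r\ge\frac{9\,p_*^2}{128\,(1-p_*/2)\,r^2}. \tag{C4}
$$

**Second family.** Fix $0<I_0\le I$. The function $U(t)=p(t)^2/2+\int_{-\infty}^tp^2$ runs from $0$ to $I$. By (C1), $U'=p(p'+p)$ and $|U'|\le2\rho^3|f|$.

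Let $\mu$ be the image of $|f|^2dt$ under $U/I_0$, restricted to $[0,1]$. For each $J$ of Lemma 3, take the band $I_0J$ and set $\chi=h^*\zeta(U)$. Then

$$
\mathrm{Re}\int w\chi^2=\int U'\zeta(U)^2dt=\frac{I_0^3|J|^3}{12}.
$$

Also $\|\varphi\|=\|\chi'+\chi/2\|$, and

$$
\chi'+\chi/2=-f^*\zeta(U)+h^*\zeta'(U)\,U' .
$$

This has modulus at most $(I_0/2+2p_*^2)|f|$ inside the band and vanishes almost everywhere outside it. With (C3),

$$
s_r\ge\frac{I_0^3}{3\,(4p_*^2+I_0)^2\,r^2}. \tag{C5}
$$

**Proof of Theorem 3.** Equation (8) is trivial if $\lambda_1=1$. Otherwise, (C2) allows $I_0=1-\lambda_1$ in (C5). Using $p_*\le1$, $I_0\le1$ and $\lambda_j\ge s_{j+1}$ gives Eq. (8).

A two-photon NOON wavefunction has two singular values, both equal to $1/\sqrt2$. Von Neumann's trace inequality gives $F\le(\lambda_1+\lambda_2)^2/2$, that is,

$$
1-F\ge\tfrac12(\lambda_1-\lambda_2)^2+\sum_{j\ge3}\lambda_j^2 .
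$$

Suppose that $1-F\le10^{-6}$. Then $\lambda_1\le(1+10^{-3})/\sqrt2<0.708$, so $I>0.292$ by (C2). There are two cases:

- If $p_*\ge0.37$, Eq. (C4) gives $s_r>0.0118/r^2$.
- If $p_*<0.37$, Eq. (C5) with $I_0=0.292$ gives $s_r>0.0117/r^2$.

In both cases

$$
1-F\ge\sum_{r\ge4}s_r^2>0.0117^2\Big(\frac{\pi^4}{90}-1-\frac1{16}-\frac1{81}\Big)>1.02\times10^{-6},
$$

which is a contradiction. ∎
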